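\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[The tropical Matsusaka and Matsusaka--Ran criteria]
{A Short Proof of the Tropical Matsusaka and Matsusaka--Ran Criteria}
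\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tropical Jacobians can be recognized among polarized tropical abelian
varieties by the presence of a curve of minimal class, or of a spanning curve
of minimal degree. These are the tropical Matsusaka and Matsusaka--Ran
criteria, recently established by Ji. We give a short proof of both criteria
and of their converses.

The class of a curve defines a self-adjoint endomorphism of a Euclidean space,
and we show that each condition in Ji's theorem holds exactly when this
endomorphism is the identity. The two tools are the inequality of arithmetic
and geometric means and the decomposition of a nonnegative flow on a graph
into directed circuits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}
Two classical theorems recognize a Jacobian from a curve lying on it. Let
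\(Z\) be an irreducible curve on a complex abelian variety of dimension \(g\)
with polarization \(\theta\). Matsusaka \cite{Mat59} showed that if \(\theta\)
is principal and \(Z\) has class \(\theta^{g-1}/(g-1)!\), then \(Z\) is smooth
and the polarized abelian variety is its Jacobian. Ran \cite{Ran81} reached the
same conclusion when \(Z\) generates the abelian variety and
\((\theta\cdot Z)=g\).

Mikhalkin--Zharkov \cite{MZ08} developed the tropical theory of Jacobians and
abelian varieties, and Brannetti--Melo--Viviani \cite[Sec.~7]{BMV11} asked
whether the Poincar\'e formula and Matsusaka's theorem hold there.
Gross--Shokrieh \cite{GS23} proved the former. Ji \cite{Ji26} proved the
latter, together with the analogue of Ran's theorem.

\subsection{Our contribution}
We give a simpler proof of Ji's main theorem \cite[Thm.~8.12]{Ji26}, which is
stated there for \(g\ge2\).

\begin{maintheorem}[Ji; see Theorem~\ref{thm:main}]\label{thm:intro}
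For a polarized tropical abelian variety \((X,\Theta)\) of dimension
\(g\ge1\) and an effective tropical \(1\)-cycle \(C\) on \(X\) with connected
support, the following conditions are equivalent.
\begin{enumerate}
\item \(C\) is a spanning curve and \((\Theta\cdot C)_X=g\).
\item \(\Theta\) is principal and \((g-1)!\,C\equiv_{\hom}[\Theta]^{g-1}\).
\item \(C=\chi_*[\Gamma]\) for a smooth tropical curve \(\Gamma\) of genus
\(g\) and a morphism \(\chi\colon\Gamma\to X\) whose induced homomorphism
\(f\colon(\Jac(\Gamma),\Theta_\Gamma)\to(X,\Theta)\) is an isomorphism of
principally polarized tropical abelian varieties.
\end{enumerate}
\end{maintheorem}

Write \(X=V/\Lambda\). The polarization makes \(V\) a Euclidean space and
turns the class of \(C\) into a self-adjoint endomorphism \(A_C\) of \(V\). We
compare each of the three conditions with the equation \(A_C=\id\).

\smallskip
\noindent\textbf{Conditions (i) and (ii).}
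Under (i), the eigenvalues of \(A_C\) are positive, their sum is \(g\), and
their product is an integer. So they all equal \(1\). Condition (ii) is a
restatement of \(A_C=\id\). This replaces the argument of
\cite[Secs.~3 and~8]{Ji26}, which builds a divisor from a Pontryagin power of
\(C\), proves it ample using theta functions, and applies a Hodge-type
inequality derived from mixed discriminants.

\smallskip
\noindent\textbf{Condition (iii).}
A parametrization \(\Gamma\to X\) of \(C\) factors \(A_C\) as \(FG\), where
\(F\colon H_1(\Gamma,\Z)\to\Lambda\) is the map on homology and \(G\) is its
adjoint. Thus (iii) gives \(A_C=\id\) without the Poincar\'e formula. For the
converse, the point is to show that \(F\) is injective. We orient the edges of
\(\Gamma\) by a generic vector of \(\Lambda\). Every directed circuit then lies
in \(G(\Lambda)\), and these circuits generate \(H_1(\Gamma,\Z)\). This
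replaces the dual polarizations, the splitting criterion for abelian varieties
and the separation of orthogonal summands into edge-disjoint subgraphs in
\cite[Secs.~4, 6 and~7]{Ji26}.

\smallskip
\noindent\textbf{Relation to earlier work.}
The first argument is a tropical version of a classical one. The endomorphism
attached to a curve and a divisor is due to Morikawa \cite{Mor54}, and its
trace was computed by Matsusaka \cite{Mat59}. Debarre
\cite[Prop.~4.1 and Cor.~4.2]{Deb94} deduces Ran's theorem by comparing the
arithmetic and geometric means of its eigenvalues, and credits this proof to
Collino \cite{Col84}. For graphs in flat tori, the condition that \(A_C\) be
scalar also occurs in the standard realizations of Kotani--Sunada \cite{KS01}.

Several elementary steps are shared with \cite{Ji26}: viewing a curve class as
a linear map (Def.~4.5 there), the parametrization of \(C\) (Lem.~5.1), the
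class of \([\Theta]^{g-1}\) (Lem.~7.1), and the plan of splitting \(F\) by its
adjoint (Lem.~7.6) and showing that the complement vanishes. The sign
observation that starts the proof of Lemma~\ref{lem:flow} appears in
\cite[Lem.~6.13]{Ji26}, and the study of orthogonal decompositions of
\(H_1(\Gamma,\Z)\) goes back to Bacher--de~la~Harpe--Nagnibeda \cite{BHN97}.
What we add to this part is the generic orientation. All these steps are proved
below, and no result of \cite{Ji26} is assumed.

\subsection{Structure of this paper}
Section~\ref{sec:preliminaries} lists the definitions and foundational facts
that we use. Section~\ref{sec:endomorphism} introduces \(A_C\) and treats (i)
and (ii). Section~\ref{sec:orthogonal} contains the lemma on graphs, and
Section~\ref{sec:main} treats (iii).

\subsection{Notations and conventions}
Lattices in real vector spaces have full rank, and \(L^*=\Hom(L,\Z)\) for a
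lattice \(L\). Graphs are finite and their edges carry auxiliary orientations.
The coefficient of an edge \(e\) in a \(1\)-chain \(z\) is written \(z_e\).
Morphisms are morphisms of rational polyhedral spaces, that is, continuous maps
under which integral affine functions pull back to integral affine functions.

\section{Preliminaries}\label{sec:preliminaries}

Our definitions agree with those of \cite[Sec.~2]{Ji26}. We write tori as
quotients of vector spaces, as in \cite{GS23}.

\subsection{Integral tori and polarizations}
An \emph{integral torus} is a real torus \(X=V/\Lambda\) together with a second
lattice \(N\subset V\), the lattice of integral tangent vectors. (The lattices
\(\Lambda_X\) and \(\Lambda_X'\) of \cite{Ji26} are our \(N^*\) and
\(\Lambda\).) A \emph{homomorphism} \(X_1\to X_2\) is given by a linear map
\(V_1\to V_2\) sending \(\Lambda_1\) into \(\Lambda_2\) and \(N_1\) into
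\(N_2\).

A tropical Cartier divisor \(\Theta\) on \(X\) has a Chern class
\(c_1(\Theta)\in H^{1,1}(X)=\Lambda^*\otimes N^*\). This is a pairing
\(\Lambda\times N\to\Z\), and its real extension \(Q\colon V\times V\to\R\) is
symmetric \cite[Thm.~7.2]{GS23}. One calls \(\Theta\) a \emph{polarization},
and \((X,\Theta)\) a \emph{polarized tropical abelian variety}, if \(Q\) is
positive definite. We then have an inclusion of lattices
\begin{equation}\label{eq:dual}
\Lambda\subseteq N^\vee\coloneqq\{x\in V\mid Q(x,N)\subseteq\Z\},
\end{equation}
and \(\Theta\) is \emph{principal} if it is an equality.

\subsection{Tropical cycles and their classes}
A \emph{tropical \(1\)-cycle} \(C\) on \(X\) is a graph \(|C|\subseteq X\),
taken up to subdivision, with straight edges \(\tau\) of rational direction and
nonzero integer weights \(w_\tau\), subject to the following condition. Let
\(u_\tau\in N\) be the primitive vector along the oriented edge \(\tau\). Then
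the vectors \(w_\tau u_\tau\) are \emph{balanced}: at each vertex, their sum
over incoming edges equals their sum over outgoing edges. We write
\(\ell_\tau u_\tau\), with \(\ell_\tau>0\), for the displacement along
\(\tau\). The cycle is \emph{effective} if all \(w_\tau\) are positive. An
effective cycle with connected support is a \emph{spanning curve} if the
\(u_\tau\) span \(V\).

Let \(g=\dim X\). A tropical \(p\)-cycle \(Z\) has a class
\(\cyc(Z)\in H_{p,p}(X)\), and \(\equiv_{\hom}\) means equality of classes.
The class of a \(0\)-cycle is its degree. We write \([\Theta]^k\) for the
\(k\)-fold intersection of \(\Theta\) with the fundamental cycle \([X]\), and
\((\Theta\cdot C)_X\) for the degree of \(\Theta\cdot C\). We need four
standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H:groups}
\(H_{p,p}(X)=\bigwedge^p\Lambda\otimes\bigwedge^pN\), and the cap product with
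\(\varphi\otimes\psi\in\Lambda^*\otimes N^*\) contracts the first factor with
\(\varphi\) and the second with \(\psi\) \cite[Sec.~6]{GS23}.
\item\label{H:cap}
\(\cyc(\Theta\cdot Z)=c_1(\Theta)\cap\cyc(Z)\) \cite[Prop.~5.12]{GS19}.
\item\label{H:curve}
The class \(\cyc(C)\in H_{1,1}(X)=H_1(X,N)\) is represented by the chain
\(\sum_\tau\tau\otimes w_\tau u_\tau\) \cite[Sec.~3]{GS23}.
\item\label{H:degree}
If \(\Theta\) is a principal polarization, then \([\Theta]^g\) has degree
\(g!\) \cite[Thm.~47]{Sum21}.
\end{enumerate}

\subsection{Isomorphisms of principally polarized tropical abelian varieties}
\label{subsec:isomorphisms}
Such an isomorphism is an isomorphism of integral tori \(f\colon X_1\to X_2\)
with \([f^*\Theta_2]\equiv_{\hom}[\Theta_1]\). Contraction against the nonzero
top-degree class \(\cyc([X_1])\) is injective. So by \ref{H:groups} and
\ref{H:cap}, the last condition says that \(f\) pulls \(Q_2\) back to \(Q_1\).
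Moreover, principality means that \(N_i\) is the \(Q_i\)-dual lattice of
\(\Lambda_i\). Hence a homomorphism between principally polarized tropical
abelian varieties is an isomorphism in this sense if and only if it maps
\(\Lambda_1\) isometrically onto \(\Lambda_2\).

\subsection{Tropical curves and their Jacobians}\label{subsec:curves}
A \emph{smooth tropical curve} \(\Gamma\) is a connected graph with edge
lengths \(l_e>0\) and all valences at least \(2\). Its integral affine
functions are those with integer slopes whose outgoing slopes sum to zero at
every point; see \cite[Prop.~3.6]{MZ08} and \cite[Sec.~2]{GS23}. Its genus is
the rank of \(H_1(\Gamma,\Z)\). Its \emph{Jacobian} is
\(\Jac(\Gamma)=H_1(\Gamma,\R)/H_1(\Gamma,\Z)\), with the principal polarization
\(\Theta_\Gamma\) whose bilinear form is
\begin{equation}\label{eq:form}
\langle z,z'\rangle=\sum_e l_ez_ez'_e.
\end{equation}

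Reading the definition of a morphism in local coordinates on \(X\), one sees
that a morphism \(\chi\colon\Gamma\to X\) is a continuous map that traverses
each edge \(e\) with a constant velocity \(v_e\in N\), these velocities being
balanced. The \emph{induced homomorphism} \(f\colon\Jac(\Gamma)\to X\) is the
one whose composite with the Abel--Jacobi map is a translate of \(\chi\)
\cite[Prop.~4.14]{RZ25}. It acts on first homology as \(\chi\) does, so it is
given by the linear map
\begin{equation}\label{eq:F}
F\colon H_1(\Gamma,\R)\to V,\qquad Fz=\sum_e l_ez_ev_e,
\end{equation}
which sends \(H_1(\Gamma,\Z)\) into \(\Lambda=H_1(X,\Z)\).

After subdividing \(\Gamma\) and \(\chi(\Gamma)\), each edge \(e\) with
\(v_e\ne0\) maps homeomorphically onto an edge \(\tau\); we write
\(e\mapsto\tau\). The \emph{pushforward} \(\chi_*[\Gamma]\) has the weights
\(w_\tau\) determined by
\begin{equation}\label{eq:pushforward}
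v_e=\pm m_eu_\tau\quad(m_e\in\Z_{>0}),\qquad
l_em_e=\ell_\tau,\qquad
w_\tau=\sum_{e\mapsto\tau}m_e.
\end{equation}

\section{The endomorphism of a tropical \texorpdfstring{\(1\)}{1}-cycle}
\label{sec:endomorphism}

In this section we show that (i) and (ii) are each equivalent to \(A_C=\id\).
From now on, \((X,\Theta)\) is a polarized tropical abelian variety of
dimension \(g\ge1\), with \(V\), \(\Lambda\), \(N\) and \(Q\) as above.

\begin{defi}\label{def:A}
Identify \(V\otimes_\R V\) with \(\End(V)\) by letting \(a\otimes b\) act as
\(x\mapsto Q(x,b)\,a\). This embeds \(H_{1,1}(X)=\Lambda\otimes N\) as a
lattice in \(\End(V)\). For a tropical \(1\)-cycle \(C\), let
\(A_C\in\End(V)\) be the image of \(\cyc(C)\).
\end{defi}

\begin{lemma}\label{lem:A}
Let \(C\) be a tropical \(1\)-cycle on \(X\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(A_Cx=\sum_\tau w_\tau\ell_\tau\,Q(x,u_\tau)\,u_\tau\) for all
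\(x\in V\).
\item \(A_C(N^\vee)\subseteq\Lambda\) and \(\tr A_C=(\Theta\cdot C)_X\).
\item If \(\Theta\) is principal, then \(A_{[\Theta]^{g-1}}=(g-1)!\,\id\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identification \(H_1(X,\Z)=\Lambda\) sends a cycle to its total
displacement. Applying this to each \(N\)-coordinate of the chain in
\ref{H:curve} gives \(\cyc(C)=\sum_\tau\ell_\tau u_\tau\otimes w_\tau u_\tau\)
in \(V\otimes_\R V\).

(b) For \(\lambda\in\Lambda\) and \(n\in N\), the endomorphism
\(\lambda\otimes n\) maps \(N^\vee\) into \(\Z\lambda\), and its trace is
\(Q(\lambda,n)=c_1(\Theta)\cap(\lambda\otimes n)\). Now use additivity and
\ref{H:cap}.

(c) Choose \(Q\)-dual bases \((\lambda_i)\) of \(\Lambda\) and \((n_i)\) of
\(N\), so that \(c_1(\Theta)=\sum_i\lambda_i^*\otimes n_i^*\). By
\ref{H:groups}, the class \(\cyc([X])\) is a multiple of
\((\lambda_1\wedge\dots\wedge\lambda_g)\otimes(n_1\wedge\dots\wedge n_g)\).
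Each cap product with \(c_1(\Theta)\) deletes one index from both factors, in
all possible ways, and the two signs cancel. After \(g-1\) steps we obtain a
multiple of \(\sum_i\lambda_i\otimes n_i=\id\). So \(A_{[\Theta]^{g-1}}\) is a
scalar by \ref{H:cap}, and its trace is \(g!\) by (b) and \ref{H:degree}.
\end{proof}

\begin{prop}\label{prop:identity}
In the setting of Theorem~\ref{thm:intro}, each of \textup{(i)} and
\textup{(ii)} is equivalent to \(A_C=\id\).
\end{prop}

\begin{proof}
By Lemma~\ref{lem:A}(a),
\[
Q(A_Cx,y)=\sum_\tau w_\tau\ell_\tau\,Q(x,u_\tau)\,Q(y,u_\tau),
\]
and all \(w_\tau\ell_\tau\) are positive. Thus \(A_C\) is self-adjoint, and it
is positive definite exactly when the \(u_\tau\) span \(V\). Condition (i)
therefore says that \(A_C\) is positive definite of trace \(g\), which is true
if \(A_C=\id\). Conversely, assume (i). By \eqref{eq:dual} and
Lemma~\ref{lem:A}(b), \(A_C\) maps \(\Lambda\) into itself, so \(\det A_C\) is
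a positive integer. The inequality of arithmetic and geometric means, applied
to the eigenvalues, gives
\[
1\le(\det A_C)^{1/g}\le\frac{\tr A_C}{g}=1.
\]
Equality forces every eigenvalue to be \(1\). Since \(A_C\) is self-adjoint,
\(A_C=\id\).

If \(A_C=\id\), then \(N^\vee\subseteq\Lambda\) by Lemma~\ref{lem:A}(b), so
\(\Theta\) is principal. For principal \(\Theta\), Lemma~\ref{lem:A}(c) shows
that \((g-1)!\,C\equiv_{\hom}[\Theta]^{g-1}\) if and only if \(A_C=\id\).
\end{proof}

\section{Orthogonal decompositions}\label{sec:orthogonal}

The following lemma is all the graph theory that we need.

\begin{lemma}\label{lem:flow}
Let \(\Gamma\) be a graph with edge lengths \(l_e>0\), and let
\(H_1(\Gamma,\Z)=L'\oplus L''\), where \(L'\) and \(L''\) are subgroups
orthogonal for \eqref{eq:form}. If some \(a\in L'\) has \(a_e\ne0\) for every
edge \(e\), then \(L''=0\).
\end{lemma}

\begin{proof}
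Orient the edges so that all \(a_e>0\). Let \(c\) be a directed circuit, so
that all \(c_e\in\{0,1\}\), and write \(c=c'+c''\) with \(c'\in L'\) and
\(c''\in L''\). Two integers whose sum is \(0\) or \(1\) have nonpositive
product. Hence every term of
\[
0=\langle c',c''\rangle=\sum_e l_ec'_ec''_e
\]
vanishes. So each \(c''_e\) equals \(0\) or \(c_e\), and in particular
\(c''_e\ge0\). Now
\[
0=\langle a,c''\rangle=\sum_e l_ea_ec''_e
\]
forces \(c''=0\). Thus \(L'\) contains every directed circuit.

An integral cycle with nonnegative coefficients is a sum of directed circuits:
if it is nonzero, follow edges with positive coefficient until a vertex
repeats, subtract the circuit so found, and continue. All such cycles therefore
lie in \(L'\). For any \(z\in H_1(\Gamma,\Z)\), the cycle \(z+ka\) is of this
kind when the integer \(k\) is large. Hence \(z\in L'\).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

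\subsection{The adjoint of the induced homomorphism}
Let \(\chi\colon\Gamma\to X\) be a morphism from a smooth tropical curve, with
velocities \(v_e\), and let \(F\) be as in \eqref{eq:F}. Define
\[
G\colon V\to H_1(\Gamma,\R),\qquad Gx=\sum_e Q(x,v_e)\,e.
\]
The chain \(Gx\) is a cycle because the \(v_e\) are balanced. It is integral
for \(x\in\Lambda\), by \eqref{eq:dual}.

\begin{lemma}\label{lem:adjoint}
One has \(\langle Gx,z\rangle=Q(x,Fz)\) for all \(x\in V\) and
\(z\in H_1(\Gamma,\R)\), and \(FG=A_{\chi_*[\Gamma]}\).
\end{lemma}

\begin{proof}
Both sides of the first identity equal \(\sum_e l_ez_eQ(x,v_e)\). For the
second, \eqref{eq:pushforward} gives
\(\sum_{e\mapsto\tau}l_em_e^2=w_\tau\ell_\tau\). Hence
\[
FGx=\sum_e l_e\,Q(x,v_e)\,v_e=\sum_\tau w_\tau\ell_\tau\,Q(x,u_\tau)\,u_\tau,
\]
and Lemma~\ref{lem:A}(a) applies.
\end{proof}

\subsection{The two criteria and their converses}

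\begin{thm}\label{thm:main}
Let \(C\) be an effective tropical \(1\)-cycle on \(X\) with connected support.
Each of the conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of
Theorem~\ref{thm:intro} is equivalent to \(A_C=\id\).
\end{thm}

\begin{proof}
By Proposition~\ref{prop:identity}, only (iii) remains. If (iii) holds, then
\(F\) is a bijective isometry by Subsection~\ref{subsec:isomorphisms}. Its
adjoint \(G\) is then its inverse, and \(A_C=FG=\id\) by
Lemma~\ref{lem:adjoint}.

Conversely, assume that \(A_C=\id\). Then \(C\ne0\), and \(\Theta\) is
principal by Proposition~\ref{prop:identity}.

\smallskip
\noindent\textbf{Step 1.}
We parametrize \(C\). Let \(\Gamma\) be the connected graph \(|C|\), with the
edge \(\tau\) given length \(\ell_\tau/w_\tau\). Balancing excludes vertices of
valence \(1\), so this metric graph defines a smooth tropical curve. The
inclusion \(\chi\colon\Gamma\to X\) has velocities \(v_\tau=w_\tau u_\tau\),
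which are integral, balanced and nonzero. Thus \(\chi\) is a morphism, and
\(\chi_*[\Gamma]=C\) by \eqref{eq:pushforward}. Lemma~\ref{lem:adjoint} gives
\(FG=\id\).

\smallskip
\noindent\textbf{Step 2.}
We show that \(F\) maps \(H\coloneqq H_1(\Gamma,\Z)\) isometrically onto
\(\Lambda\). Since \(F(H)\subseteq\Lambda\), \(G(\Lambda)\subseteq H\) and
\(FG=\id\), we have
\[
H=G(\Lambda)\oplus(H\cap\ker F).
\]
The summands are orthogonal because \(G\) is adjoint to \(F\). A lattice is not
contained in a finite union of hyperplanes, so some \(x\in\Lambda\) has
\(Q(x,v_\tau)\ne0\) for all \(\tau\). Lemma~\ref{lem:flow}, applied with
\(a=Gx\), gives \(H\cap\ker F=0\). So \(F\colon H\to\Lambda\) is bijective with
inverse \(G\), and
\[
Q(Fz,Fz')=\langle GFz,z'\rangle=\langle z,z'\rangle
\qquad\text{for all }z,z'\in H.
\]
Therefore \(\Gamma\) has genus \(g\), and \(f\) is an isomorphism of
principally polarized tropical abelian varieties by
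Subsection~\ref{subsec:isomorphisms}.
\end{proof}

\begin{remark}
The connectedness of \(|C|\) was used only to make \(\Gamma\) a single curve.
If an arbitrary effective \(1\)-cycle \(C\) satisfies (ii), the same proof
identifies \((X,\Theta)\) with the product of the Jacobians of the connected
components of \(\Gamma\).
\end{remark}

\end{document}
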